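\documentclass[a4paper,aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Unbounded and optimal enlargement of stable domains by weak sawtooth forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that steering coexisting attractors enlarges stable parameter domains by $230\%$ in the H\'enon map and by $60\%$ in Chua's circuit. We prove that, for the periodic windows near a homoclinic bifurcation, both gains can be made arbitrarily large with a zero-mean drive of vanishing amplitude. In the H\'enon map a sawtooth widens a window of period $p$ by a factor asymptotic to $p$. In Chua's circuit the factor grows exponentially with the period, and no multistability is needed: a single attractor shifts its phase until the drive cancels the parameter error. Both laws are sharp, including their constants, for the orbits that continue the original window. The enlarged domains tolerate bounded noise.
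\end{abstract}
\maketitle

{\it Introduction.} Stable periodic motion in a chaotic device is confined to windows in parameter space \cite{gallas}, which may be narrower than the tolerance of its components. One remedy is to widen a window with a weak perturbation that requires no knowledge of the parameter error.

Weak harmonic forcing was seen to replicate windows in Ref.~\cite{medeiros}. Manchein, da Silva and Beims \cite{prolif} found that a drive whose period $k$ divides that of a H\'enon window produces $k$ copies of it, and displayed cases up to $k=10$. Da Silva, Nicolau, Manchein and Beims \cite{source} moved coexisting attractors apart and measured increases of $230\%$ in the H\'enon map, $85\%$ in a ratchet and $60\%$ in Chua's circuit. They regarded multistability as necessary for the effect. The method has also been applied to quadratic maps and to single and coupled ratchets \cite{more}. These gains are numerical. To our knowledge, neither the largest possible gain nor the waveform that produces it has been determined.

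This Letter determines both for windows of long period. We define the gain as the enlarged width divided by the original width, so that $230\%$ and $60\%$ correspond to gains of $3.3$ and $1.6$. Theorems 1 and 2 give the optimal gains
\begin{equation}
\mathcal G_{\text{H\'enon}}\sim p,\qquad
\mathcal G_{\rm Chua}\sim\frac{2B\omega}{\lambda}\,T\,e^{(\lambda-\rho)T}.
\label{gains}
\end{equation}
Here $p$ and $T$ are the periods, $B>0$ is a constant of the circuit, and $\lambda$ and $-\rho\pm i\omega$ are the eigenvalues at its origin, with $\lambda/2<\rho<\lambda$.

The unforced windows and their scaling are classical, both near a tangency \cite{gs,pt,yorke} and near a saddle-focus loop \cite{focus}. Our tools are Shilnikov's boundary-value and return-map methods and Melnikov sums and integrals. Locking near homoclinic orbits was studied in Refs.~\cite{allaria,zaks}. The closest analysis, by Zaks and Pikovsky \cite{zaks}, treats harmonic forcing of an attracting loop with real leading eigenvalues. Optimal entrainment waveforms are known within phase reduction \cite{harada}, which presupposes a stable unforced cycle and so does not describe parameters outside the window. The restoring mechanism used below is akin to phase stability in synchrotrons \cite{sync}.

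Symbols are local to each of the next two sections. All $O(\cdot)$ and $o(\cdot)$ estimates refer to the limit of long period and are uniform over drives that obey the stated amplitude bound.

\bigskip
{\it H\'enon map.} Fix $0<|b|<1$ and consider
\begin{equation}
x_{n+1}=1-ax_n^2+bx_{n-1}+F_n ,
\end{equation}
with state $(x_n,x_{n-1})$. We work near a value $a_*$ with the following property.

\smallskip\noindent
(H) For $F=0$ and $a=a_*$, a saddle fixed point has an orbit $(Q_n)$ of quadratic homoclinic tangency, which splits with nonzero speed as $a$ varies.

\smallskip
Such values are proved to exist for every small $b\ne0$ \cite{kls} and for $b$ near $\pm0.3$ \cite{am}. Under (H), for all large $p$ there are parameters $a_p\to a_*$ with a sink $(P_n)$ of period $p$ that goes once around the homoclinic orbit \cite{gs,pt}. That is, $P_n\to Q_n$ for each fixed $n\in\mathbb Z$, and any neighbourhood of the saddle contains all but a bounded number of the $p$ points. Let $\bar x_n$ be the first coordinate of $P_n$, and put $\Delta=a-a_p$.

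The first step is to find how an arbitrary weak drive acts near this sink. Let $\mathbf n$ be the unit normal to the common tangent of the stable and unstable manifolds at $Q_0$. Iterate $\mathbf n$ with the linearized map along $P_0,\dots,P_p$, forwards from $n=0$ and backwards from $n=p$. After normalization this gives unit vectors $e^u_n$ and $e^s_n$, with $e^u_0=e^s_p=\mathbf n$. Let $U_n$ and $S_n$ be their stretching factors from time $0$ to time $n$, and put $\Lambda=U_p$.

Since $\mathbf n$ is transverse to both manifolds, its iterates enter the invariant cones near the saddle after a bounded number of steps. Hence the angle between $e^u_n$ and $e^s_n$ is bounded below, and for some $\theta<1$
\begin{equation}
U_m/U_n=O(\theta^{n-m}),\qquad S_n/S_m=O(\theta^{n-m}),\qquad 0\le m\le n\le p .
\label{dich}
\end{equation}
The determinant gives $\Lambda S_p=O(|b|^p)$. Write $e^u_p=Ae^s_0+A'e^u_0$. Both $e^u_p$ and $e^s_0$ approach the common tangent line, so $|A|\to1$. The trace of the monodromy matrix is $\Lambda A'$, and $|\Lambda A'|<2$ because the orbit is a sink.

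We call the perturbation {\it weak} if $|\Delta|$ and all $|F_n|$ are at most $\epsilon=o(1/\Lambda)$. An orbit {\it follows the window with phase $j$} if its state at time $j+n$ is within $C/\Lambda$ of $P_n$ for all $n\ge0$. Here $C$ is any fixed, sufficiently large constant.

\smallskip\noindent
{\bf Lemma.} {\it Under a weak perturbation, the orbits that follow the window are described at the times $j,j+p,\dots$ by a bounded rescaled coordinate $u$ obeying
\begin{equation}
u_{j+p}=c+s_j-u_j^2+E_j(u_{j-p},u_j,u_{j+p}),
\label{normal}
\end{equation}
\begin{equation}
c=c_p-qd\Lambda^2\Delta,\qquad s_j=q\Lambda^2\sum_{n=-p}^{p-1}\psi_nF_{j+n}.
\end{equation}
Conversely, solutions in a fixed bounded set give such orbits. The error $E_j$ and its first derivatives are $o(1)$ on bounded sets. The coefficients do not depend on $F$ or $\Delta$, and $c_p=O(1)$, $\psi_n=O(\theta^{|n|})$. The numbers $q$ and $d$ have nonzero limits, and $\sum\psi_n=-a_*d+o(1)$.}

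\smallskip\noindent
{\it Proof.} During one turn, write the state at time $j+n$ as $P_n+\sigma_ne^s_n+y_ne^u_n$. Put $\xi_n=x_{j+n}-\bar x_n$ and $(1,0)=g^s_ne^s_{n+1}+g^u_ne^u_{n+1}$. The map is equivalent to
\begin{equation}
\sigma_n=S_n\sigma_0+\sum_{m=0}^{n-1}\frac{S_n}{S_{m+1}}g^s_mN_{j+m},\qquad
y_n=\frac{U_n}{\Lambda}y_p-\sum_{m=n}^{p-1}\frac{U_n}{U_{m+1}}g^u_mN_{j+m},
\label{bvp}
\end{equation}
where
\[
N_{j+n}=F_{j+n}-\Delta(\bar x_n+\xi_n)^2-a_p\xi_n^2 .
\]
Prescribe complex data $\sigma_0,y_p=O(1/\Lambda)$. By (\ref{dich}), Eq.~(\ref{bvp}) is a contraction on a ball of radius $O(1/\Lambda)$ in the maximum norm, with Lipschitz constant $O(1/\Lambda)$. Its unique solution is analytic in the data. The sums in (\ref{bvp}) are $O(\epsilon+\Lambda^{-2})$, and therefore
\begin{equation}
N_{j+n}=F_{j+n}-\Delta\bar x_n^2-a_p\big[S_n\sigma_0(e^s_n)_1+\Lambda^{-1}U_ny_p(e^u_n)_1\big]^2+o(\Lambda^{-2}).
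\label{N}
\end{equation}

Define $v_j$ by $\sigma_0=Av_j/\Lambda$. Two consecutive turns join exactly when $\sigma_0^{\rm new}=Ay_p$ and $y_0^{\rm new}=\sigma_p+A'y_p$. The first condition says that $y_p=v_{j+p}/\Lambda$. For $0\le n<p$ set
\[
\psi_n=\frac{g^u_n}{U_{n+1}},\quad \psi_{n-p}=\frac{g^s_nS_p}{S_{n+1}},\quad
t_n=AS_n(e^s_n)_1,\quad t_{n-p}=\frac{U_n}{\Lambda}(e^u_n)_1 .
\]
By (\ref{bvp}), the second condition at time $j$ reads
\[
v_{j+p}=\Lambda A'v_j+\Lambda S_pA\,v_{j-p}+\Lambda^2\sum_{n=-p}^{p-1}\psi_nN_{j+n}.
\]
Insert (\ref{N}). The terms on the right that contain $v_{j\pm p}$ are $O(p\theta^p+|b|^p)$. Thus
\[
v_{j+p}=\Lambda A'v_j-qv_j^2+\Lambda^2\Big(\sum\psi_nF_{j+n}-d\Delta\Big)+o(1),
\]
with $q=a_p\sum\psi_nt_n^2$ and $d=\sum\psi_n\bar x_n^2$. Cauchy's estimates show that the derivatives of the error are also $o(1)$.

These sums converge as $p\to\infty$, by dominated convergence. In the limit, the two one-sided sums in (\ref{bvp}) are the Perron equations for the stable and unstable manifolds at $Q_0$. The gap between those manifolds along $\mathbf n$, at tangential position $\sigma$ and for constant $F$, therefore has leading terms $-q\sigma^2-d\Delta+F\sum\psi_n$. So (H) says that the limits of $q$ and $d$ are nonzero.

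A constant $F$ is removed by rescaling $x$ by the factor $1+F$, which replaces $a$ by $a(1+F)$. Hence $\sum\psi_n=-a_*d$ in the limit. Finally, $u=qv-\Lambda A'/2$ gives (\ref{normal}). $\square$

\smallskip
The map $u\mapsto c-u^2$ has an attracting fixed point exactly for $-1/4<c<3/4$, and this point fills the range $|u|<1/2$. The unforced period-$p$ window therefore has width $(1+o(1))w$ in $a$, where
\[
w=\frac{1}{|qd|\Lambda^2}.
\]
In these terms, weak means $\epsilon=o(\sqrt w)$.

Equation (\ref{normal}) shows that each of the $p$ phases has its own parameter shift $s_j$. The next step is to place the shifted windows side by side.

\smallskip\noindent
{\bf Theorem 1.} {\it Assume (H).

(a) Fix $0<\eta<1$ and apply the zero-mean sawtooth
\begin{equation}
F_n=(1-\eta)\frac{w}{|a_*|}\Big[(n\bmod p)-\frac{p-1}{2}\Big].
\label{saw}
\end{equation}
For large $p$, an attracting period-$p$ orbit with $|u|<1/2$ exists for every $a$ in an interval of length $(1-\eta-o(1))\,pw$ that contains the original window.

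(b) There is $\delta>0$, independent of $p$, with the following property. If any noise sequence bounded by $\delta w$ is added to (\ref{saw}), then throughout that interval an open set of orbits follows the window and has negative largest Lyapunov exponent.

(c) Fix $R>0$ and take any weak drive, periodic or not. The values $|\Delta|\le\epsilon$ for which some orbit follows the window with $|u|\le R$ at every return form a set of measure at most $[(R+\frac12)^2+o(1)]\,pw$.}

\smallskip
Since $\eta$ is arbitrary, (a) and (c) with $R=1/2$ show that the optimal gain is asymptotic to $p$ for orbits in the range of the original sink. Allowing any larger fixed range can change only the constant.

\smallskip\noindent
{\it Proof.} The sawtooth and the parameter offsets used below are $O(pw)$, hence weak. Choose $J=O(\log p)$ with $p\theta^J\to0$. For $J\le j\le p-J$, the jump of the sawtooth contributes $o(1)$ to $s_j$. By the Lemma,
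\[
s_{j+1}-s_j=\pm(1-\eta)+o(1)
\]
with a sign independent of $j$, and $s_j=O(1)$ at $j=\lfloor p/2\rfloor$. The intervals
\[
-\tfrac14+\tfrac\eta4\le c+s_j\le\tfrac34-\tfrac\eta4
\]
have length $1-\eta/2$, so consecutive ones overlap. Their union is a $c$-interval of length $(1-\eta-o(1))p$ around the original window.

For $c$ in the $j$th interval, the map $u\mapsto c+s_j-u^2$ has a fixed point $u_*$ with $|2u_*|\le1-\eta/4$. On $I=\{|u-u_*|\le\eta/16\}$ its slope is at most $1-\eta/8$ in modulus. It maps $I$ into itself with margin $\eta^2/128$. Noise changes the shift at each return by $O(\delta)$.

For small $\delta$ and large $p$, Eq.~(\ref{normal}) can therefore be solved as $u_{j+p}=\Phi_j(u_{j-p},u_j)$, with
\[
\Phi_j(I^2)\subset I,\qquad |\partial_1\Phi_j|+|\partial_2\Phi_j|\le1-\eta/16 .
\]
Any two successive returns contract $I^2$ uniformly in the maximum norm. By (\ref{bvp}), a pair of successive values of $u$ is a smooth coordinate system for a turn of the orbit. This proves (b). Without noise, $\Phi_j$ is the same at every return, and its attracting fixed point proves (a).

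For (c), let $c$ and $c'$ admit orbits $u$ and $u'$ with the same phase modulo $p$. Subtracting their equations removes the drive:
\[
c-c'=(u_{j+p}+u_j^2)-(u'_{j+p}+u_j'^2)+o(1).
\]
Average over many returns, so that $u_{j+p}$ may be replaced by $u_j$. Since $-\frac14\le u+u^2\le R+R^2$, we obtain $|c-c'|\le(R+\frac12)^2+o(1)$. There are only $p$ phases. $\square$

\smallskip
An error $\Delta b=o(\sqrt w)$ in $b$ adds $\Delta b\,\bar x_{n-1}+o(\Lambda^{-2})$ to (\ref{N}), which shifts $c$ equally for all phases. The same gain therefore holds for the area of the window in such a strip of the $(a,b)$ plane. The theorem also shows that the drive need not change sign at each iteration, a condition reported in Ref.~\cite{prolif}.

\bigskip
{\it Chua's electronic circuit.} A map offers only $p$ phases, whereas an autonomous flow offers a continuum. We drive the usual circuit with a voltage source in series with the inductor:
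\begin{equation}
\dot X=\alpha[Y-X-I(X)],\qquad \dot Y=X-Y+Z,\qquad \dot Z=-\beta Y-\gamma Z+F(t).
\label{chua}
\end{equation}
Here $\alpha\beta\neq0$, $I(X)=aX+(b-a)\varphi(X)$ and $\varphi(X)=X-\frac12(|X+1|-|X-1|)$. Put $k=\alpha(b-a)$ and $D(s)=s^2+(1+\gamma)s+\beta+\gamma$. The characteristic polynomials for $|X|<1$ and $|X|>1$ are
\begin{equation}
P(s)=[s+\alpha(1+a)]D(s)-\alpha(s+\gamma),\qquad Q(s)=P(s)+kD(s).
\label{PQ}
\end{equation}
The circuit constants depend analytically on an uncertain parameter $\mu$, and we assume a Shilnikov loop.

\smallskip\noindent
(S) At $\mu=0$ the roots of $P$ are $\lambda$ and $\chi,\bar\chi=-\rho\pm i\omega$, with $\omega>0$ and $0<\lambda/2<\rho<\lambda$. For $F=0$ the origin has a homoclinic loop. The loop makes one excursion into $X>1$, with transverse entry and exit, and otherwise lies in $|X|<1$. It splits with nonzero speed as $\mu$ varies.

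\smallskip
A circuit satisfying (S) is constructed at the end of this section.

The first step is again a return map. Let $F$ be continuous, with $\epsilon=\sup|F|$. Subtract from the state the bounded response of the inner linear system. The $X$ component $h$ of this response solves $P(d/dt)h=\alpha F$. The function $h$, its first three time derivatives and their $\mu$-derivatives are $O(\epsilon)$. The remainder $W$ obeys the unforced equations with $\varphi(W_1)$ replaced by $\varphi(W_1+h)$. In the inner region, eigencoordinates $(z,\zeta)\in\mathbb R\times\mathbb C$ for $W$ thus satisfy $\dot z=\lambda z$ and $\dot\zeta=\chi\zeta$ exactly.

Scale $z$ so that the outgoing loop meets the section $z=1$ inside $|X|<1$. Fix a time $L$, counted from this section, after which the loop stays in $|X|<1/2$. An orbit leaving $(1,\zeta)$ at time $t$ has coordinates $(Ge^{\lambda s},He^{\chi s})$ at time $t+s$, from $s=L$ until its next excursion. If $G$ is small and positive, it returns to the section after a time $\tau$, and
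\begin{equation}
e^{-\lambda\tau}=G(\zeta,\mu,t),\qquad \zeta_{\rm new}=H(\zeta,\mu,t)e^{\chi\tau},\qquad t_{\rm new}=t+\tau .
\label{ret}
\end{equation}

The flow is affine in each region and the crossings are transverse. So $G$ and $H$ are $C^2$ functions of $\zeta$, $\mu$ and $h(t+\cdot)\in C^2[0,L]$. On the loop, $G=0$ and $H\ne0$. The real-linear form $G_\zeta$ is nonzero, because the linearized flow is invertible and keeps the direction of the loop tangent to the stable plane. By (S) we may scale $\mu$ so that $G_\mu=1$ on the loop. The dependence on $t$ is
\begin{equation}
G_t=\int_0^LK(s)\,\dot h(t+s)\,ds+O\big(\epsilon(\epsilon+|\zeta|+|\mu|)\big),\qquad H_t=O(\epsilon),
\label{mel}
\end{equation}
where $h$ may be evaluated at $\mu=0$.

The kernel is $K=-k\psi_1$ during the excursion and zero otherwise. Here $\psi$ is the solution of the adjoint variational equation that equals $e^{-\lambda s}dz$ after the excursion. If $\psi_1$ vanished on an interval, the adjoint equations and $\beta\ne0$ would give $\psi_2=\psi_3=0$, which is impossible. Also $k\ne0$, since a linear system has no loop. Thus $K\not\equiv0$, and by the Weierstrass theorem it has a first nonzero moment
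\[
M_j=\int_0^Ls^jK(s)\,ds .
\]
We have $j\ge1$, because a constant $h$ moves the breakpoint from $1$ to $1-h$ and merely rescales the loop.

Now let $F$ have a long period $T$, and put
\[
r=e^{-\rho T},\qquad \ell=\lambda e^{-\lambda T}.
\]
We call $F$ {\it weak} if $\epsilon=o(\sqrt\ell)$. Then (S) gives
\begin{equation}
\ell=o(r),\qquad Tr^2+Tr\epsilon+\epsilon^2=o(\ell).
\label{scales}
\end{equation}

A {\it locked orbit} goes once around the loop in each period of the drive, so that $\tau=T$ and $\zeta_{\rm new}=\zeta$. For each phase $t$, the implicit function theorem gives exactly one small solution $(\zeta(t),\mu(t))$ of these two conditions. It satisfies $\zeta=O(r)$ and $\mu=O(r+\epsilon)$. In particular $\mu T\to0$, so evaluating $r$ and $\ell$ at $\mu$ or at $0$ changes them only by a factor $1+o(1)$. Define
\[
m=-G_\zeta[\chi\zeta]/\ell,\qquad \kappa=G_t/\ell .
\]
Differentiating the locking conditions in $t$ gives $d\zeta/dt=O(r)(\epsilon+T|d\mu/dt|)$ and then, by (\ref{scales}),
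\begin{equation}
(1+o(1))\,\frac{d\mu}{dt}=-\ell\,(\kappa+o(1)).
\label{sweep}
\end{equation}

To study stability, mark the values on a locked orbit with a star and write
\[
\zeta=\zeta_*e^{\chi(\tau_--T)}+\ell v,
\]
where $\tau_-$ plays the role of the previous return time. Then (\ref{ret}) lifts to a map on $\mathbb R^2\times\mathbb C$,
\begin{equation}
(\tau_-,t,v)\mapsto\big(\tau,\;t+\tau-T,\;(H-H_*)e^{\chi\tau}/\ell\big).
\label{lift}
\end{equation}
This map factors through $(\zeta,t)$, so its multipliers are those of (\ref{ret}) together with one zero. Its linearization is
\begin{equation}
\delta\tau=m\,\delta\tau_--\kappa\,\delta t-G_\zeta[\delta v],\qquad
\delta t_{\rm new}=\delta t+\delta\tau,
\label{lin}
\end{equation}
\[
\delta v_{\rm new}=O(r^2/\ell)\,\delta\tau_-+O(r\epsilon/\ell)\,\delta t+O(r)\,\delta v .
\]
All coefficients in the last line are $o(1)$. In the characteristic determinant, subtracting the first row from the second leaves $m$ and $\kappa$ in one row only. The characteristic polynomial is therefore
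\begin{equation}
s^2\,[\,s^2-(1+m-\kappa)s+m\,],
\label{char}
\end{equation}
with errors $o(1)(1+|m|+|\kappa|)$ in its coefficients. The roots of (\ref{char}) lie inside the unit circle exactly when
\begin{equation}
|m|<1,\qquad 0<\kappa<2(1+m).
\label{tri}
\end{equation}

We can now measure the unforced windows. For $F=0$ the one-turn orbits form a branch $(\zeta_0(T),\mu_0(T))$, on which $\kappa=0$. The multiplier $1$ is trivial, and the stability threshold is $|m|=1+o(1)$. Differentiating the locking conditions in $T$ shows first that $\zeta_0'$ and $\mu_0'$ are $O(r)$, and then that
\begin{equation}
\zeta_0'=\chi\zeta_0+O(Tr^2),\qquad (1+o(1))\,\mu_0'=\ell\,(m-1+o(1)).
\label{branch}
\end{equation}
Define $B>0$ and $\phi$ by
\[
G_\zeta[\chi He^{\chi T}]=Be^{-\rho T}\sin(\omega T+\phi),
\]
with $G_\zeta$, $H$ and $\chi$ taken on the loop. By (\ref{branch}), $-\ell m$ and its $T$-derivative agree with this function and its derivative up to $o(r)$. Hence $m$ vanishes at periods $T_n=(n\pi-\phi)/\omega+o(1)$. Near each of them it crosses $[-1,1]$ at speed $|dm/dT|\sim B\omega r/\ell$. The $n$th window therefore has width
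\begin{equation}
w_n\sim\frac{\ell^2}{B\omega r}\int_{-1}^1(1-m)\,dm=\frac{2\ell^2}{B\omega r}.
\label{wn}
\end{equation}

The next step is to choose the drive. By (\ref{sweep}), each phase serves a different value of $\mu$. By (\ref{tri}), stability limits how fast that value can change with the phase.

\smallskip\noindent
{\bf Theorem 2.} {\it Assume (S).

(a) Fix $0<\kappa_0<4$. For large $n$ there is a smooth zero-mean drive, independent of $\mu$, of period $T=T_n+o(1)$ and amplitude $O(T^{j+1}e^{-\lambda T})$, with the following property. An asymptotically stable locked orbit exists for every $\mu$ in an interval of length $(\kappa_0-o(1))\lambda Te^{-\lambda T}$ that contains the $n$th window.

(b) There is $\delta>0$, independent of $n$, with the following property. If any continuous noise bounded by $\delta w_n$ is added to this drive, then throughout that interval an open set of orbits stays near the locked orbit and has negative largest Lyapunov exponent.

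(c) For every weak drive of long period $T$, the small values of $\mu$ that have a stable locked orbit form a set of measure at most $(4+o(1))\lambda Te^{-\lambda T}$.}

\smallskip
Dividing $4\ell T$ by (\ref{wn}) gives the second law in (\ref{gains}).

\smallskip\noindent
{\it Proof.} Choose $m_0\in(-1,1)$ with $\kappa_0<2(1+m_0)$. Let $T$ be the period near $T_n$ at which the unforced branch has $m=m_0$. Set
\begin{equation}
h(t)=\frac{\kappa_0\ell}{(j+1)M_j}\Big(t-\frac T2\Big)^{j+1},\qquad 0\le t\le T-1 .
\label{wave}
\end{equation}
Close $h$ periodically over $[T-1,T]$ with a fixed smooth cutoff, and subtract its mean. Take $F=\alpha^{-1}P(d/dt)h$, using the constants at $\mu=0$. Then $\epsilon=O(T^{j+1}\ell)$, so $F$ is weak.

For $0\le t\le T-1-L$, the integral in (\ref{mel}) equals $\kappa_0\ell$ exactly, because the lower moments of $K$ vanish. The drive thus acts on the splitting $G$ as a sawtooth, and $\kappa=\kappa_0+o(1)$. Comparing the locking conditions with the unforced ones gives
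\[
\mu(t)-\mu_0=O(\epsilon),\qquad \zeta(t)-\zeta_0=O(Tr\epsilon).
\]
Hence $m=m_0+O(Tr\epsilon/\ell)=m_0+o(1)$. By (\ref{tri}), all these locked orbits are asymptotically stable.

As $t$ runs through $[1,T-2-L]$, Eq.~(\ref{sweep}) shows that $\mu(t)$ covers an interval of length $(\kappa_0-o(1))\ell T$. The same comparison, taken to first order, gives
\[
(1+o(1))\,[\mu(T/2)-\mu_0]=-\int_0^L K(s)h(T/2+s)\,ds+o(\ell)=O(\ell),
\]
where the subtracted mean drops out because $\int K=0$. Since $w_n=o(\ell)$, the interval contains the original window. This proves (a).

For (b), choose a norm in which the limit of the linearization (\ref{lin}) is a strict contraction. Consider the ball of radius $\delta'\ell/r$ around the fixed point of (\ref{lift}). On this ball $\zeta$ varies by $O(\delta'\ell)$, so the entry $m$ varies by $O(\delta')+o(1)$. Consequently $\tau-T=O(\ell/r)$. The other entries vary by $o(1)$, by (\ref{mel}) and (\ref{scales}). For a small fixed $\delta'$, the map is thus a uniform contraction of the ball into itself, with a margin proportional to $\delta'\ell/r$.

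The noise changes $G$, $H$ and their first derivatives by $O(\delta w_n)$. It therefore changes the map (\ref{lift}) by $O(\delta w_n/\ell)=O(\delta\ell/r)$, and its derivative by $o(1)$. If $\delta/\delta'$ is small enough, every noisy return still contracts the ball into itself. This proves (b).

For (c), the multipliers of a stable orbit lie in the closed unit disc, so the coefficients of its characteristic polynomial are bounded. By (\ref{char}) and its error estimate, $m$ and $\kappa$ are then bounded, and the errors are $o(1)$. The closure of (\ref{tri}) gives $|\kappa|\le4+o(1)$. The stable parameters are the image of the stable phases under $t\mapsto\mu(t)$. By (\ref{sweep}), their measure is at most
\[
\int_{\rm stable\ phases}\Big|\frac{d\mu}{dt}\Big|\,dt\le(4+o(1))\,\ell T.\qquad\square
\]

It remains to show that (S) occurs. Following Ref.~\cite{ckm}, we prescribe the eigenvalues and then recover the circuit. Multiply the right-hand sides of (\ref{chua}) by a constant $\nu>0$, which only changes the unit of time, and require
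\[
P=(s-\lambda)(s^2+\tfrac32s+1),\qquad Q=(s+\tfrac52)(s^2+1).
\]
Then $\rho=3/4$, $\omega=\sqrt7/4$ and $k=1+\lambda$. The separatrix is $X=e^{\lambda t}$ for $t\le0$. At entry into $X>1$, $\ddot X$ jumps by $-k\dot X$, and at exit it jumps by $+k\dot X$. During the excursion, therefore, $X=1+\lambda f$, where $Q(d/dt)f=1$ and $(f,\dot f,\ddot f)(0)=(0,1,-1)$. The solution does not depend on $\lambda$:
\[
f(t)=\tfrac{28}{145}(1-e^{-5t/2})+\tfrac6{29}(1-\cos t)+\tfrac{15}{29}\sin t .
\]
It is positive on $(0,\pi]$ and has $\dot f<0$ on $[\pi,3\pi/2]$, with $f(4)>0>f(3\pi/2)$. Its first positive zero $t_1$ is thus simple, and $e^{-5t_1/2}<e^{-10}$. The oscillating part of $f$ has amplitude $3/\sqrt{29}$ and the constant part is $2/5$. Hence, to within $10^{-4}$,
\[
\dot f(t_1)=-\sqrt{109/725},\qquad \ddot f(t_1)=2/5 .
\]

Just after the exit, the unstable component is proportional to
\[
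\ddot X+\tfrac32\dot X+X=1+\lambda\ddot f(t_1)+\lambda(\lambda+\tfrac52)\dot f(t_1).
\]
This quadratic in $\lambda$ has exactly one positive root $\lambda_*$, and the root is simple. With the approximate values it equals $(\lambda+\frac52)(\frac25-\lambda\sqrt{109/725})$, and the error bound gives $1.031<\lambda_*<1.032$. In particular $\lambda_*/2<\rho<\lambda_*$.

At $\lambda_*$ the orbit continues as $X(t_1+t)=e^{-3t/4}(\cos\omega t+c\sin\omega t)$, with $0<c<0.6$. It decreases until its first zero, which occurs after $t=2$. From then on $|X|<1.2\,e^{-3/2}<1$. So the orbit is a loop of the required kind.

In the present time unit, Eq.~(\ref{PQ}) reads
\[
D=\frac{Q-P}{k}=s^2+\nu(1+\gamma)s+\nu^2(\beta+\gamma),\qquad k=\nu\alpha(b-a),
\]
\[
P=[s+\nu\alpha(1+a)]D-\nu^2\alpha(s+\nu\gamma).
\]
Dividing $P$ by $D$ determines all constants as rational functions of $\lambda$. At $\lambda_*$ one finds $\nu\approx0.51$ and
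\[
(\alpha,\beta,\gamma,a,b)\approx(8.0,\;6.2,\;0.50,\;-1.07,\;-0.57).
\]
Since $\lambda_*$ is a simple root, the splitting has nonzero gradient in the five circuit constants. The loops therefore fill an analytic hypersurface near this point, and (S) holds along every analytic curve that crosses it transversally. At least one of the five constants can itself serve as $\mu$. For this circuit, the ratio of the optimal gains of successive windows tends to $e^{(\lambda-\rho)\pi/\omega}\approx3.8$.

\bigskip
{\it Discussion.} Both constructions follow one recipe: (i) give the drive the period of the window, (ii) find the kernel, $\psi_n$ or $K$, through which the drive splits the homoclinic orbit, (iii) shape the drive so that the splitting is a sawtooth function of the phase, and (iv) take a slope just below the largest admissible one.

The two laws differ because of what limits that slope. In the map, neighbouring phases can differ by at most one window width, or gaps open between the copies. In the circuit the phase is continuous and no gaps can open. A parameter error changes the return time, and the phase drifts until the drive cancels the error. The slope is then limited only by overshoot, through (\ref{tri}). Translating the two mirror-image attractors of the circuit can at most double a window. Theorem 2 uses only one of them, and its proof is unchanged if the breakpoint at $X=-1$ is removed.

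The results are asymptotic. They concern thin windows whose enlarged widths still tend to zero, and we have not evaluated the gain for the particular structures simulated in Ref.~\cite{source}, nor treated its ratchet. The attractors have open basins, but other attractors may coexist with them. The upper bounds apply to weak drives and to the classes of orbits specified in the theorems. The noise is bounded, on the scale of the original window width; Gaussian noise would require an analysis of escape times.

\bigskip
{\it Conclusions.} The enlargement of stable domains by weak forcing has no finite ceiling. Near a homoclinic tangency of the H\'enon map, the best gain for a period-$p$ window is asymptotic to $p$, and explicit sawtooth drives approach it. Near a Shilnikov loop of Chua's circuit, a window of width $w$ can be widened to the order of $w^{\lambda/(2\lambda-\rho)}\ln(1/w)$ without multistability, and no weak periodic drive does better with locked orbits. The circuit constructed above and the waveform (\ref{wave}) offer a concrete setting in which to test how quickly this law is approached.

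\end{document}
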